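\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\begin{document}
\title{Rescaling DVCS cross sections in $W$ and $Q^2$ by means of inclusive data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DVCS cross sections are rescaled in energy $W$ and photon virtuality $Q^2$ with exponents fitted to the same data. We show that in the dipole picture the rescaling of the forward amplitude is fixed by inclusive scattering. For massless quarks, the imaginary part of this amplitude is exactly a positive average of the transverse cross section $\sigma_T$, for every dipole cross section and to all twists. For arbitrary quark masses it lies between $\sigma_T(Q^2/2)$ and $\sigma_T(Q^2/4)$, and both constants are optimal. If the inclusive energy exponent $\lambda$ is increasing and concave in $\ln Q^2$, the massless relation places the DVCS energy exponent between $4\lambda(Q^2/4)$ and $4\lambda(Q^2/e)$. This agrees with the H1 and ZEUS values, with no parameter adjusted to them.
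\\ \\
DVCS; Rescaling; Dipole picture
\end{abstract}

\section{\label{intro}Introduction}
Measurements of Deeply Virtual Compton Scattering (DVCS), $\gamma^\ast p\to\gamma p$, have to be moved to common kinematics before they can be combined. We use the subscripts of Ref.~\cite{Ciappetta}: ``dr'' for the data to be rescaled and ``s'' for the reference kinematics. The data must be multiplied by
\begin{equation}
\label{eq:eps}
\varepsilon=\frac{\sigma(Q_s^2,W_s)}{\sigma(Q_{dr}^2,W_{dr})}\,,
\end{equation}
which is called $\varepsilon_W$ when only $W$ changes and $\varepsilon_{Q^2}$ when only $Q^2$ changes. The standard procedure \cite{H105,Guzey} evaluates it from a fit $\sigma\propto W^\delta(Q^2)^{-n}$ with constant exponents. Ciappetta \cite{Ciappetta} proposed instead
\begin{equation}
\label{eq:old}
\varepsilon_W'=\left(W_s/W_{dr}\right)^{4+\delta(Q^2)}\,.
\end{equation}
The extra power $4$ was chosen to superimpose the ZEUS data \cite{ZEUS03} on those of H1 \cite{H105}, and $\delta(Q^2)$ was fitted with empirical curves. A corresponding new factor for $Q^2$ was left to future work.

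One can also compute $\varepsilon$ from a fitted model of the amplitude. Examples are dipole models \cite{MSS,KMW}, generalized parton distributions \cite{KM}, gauge/gravity models \cite{Costa} and flexible fits of Compton form factors \cite{Mezrag}. The ratio of the DVCS and inclusive amplitudes has been estimated in the aligned jet model \cite{FFS}, computed for a particular dipole ansatz \cite{Kuroda} and extracted from data \cite{Favart}, with the rule of thumb $\delta\simeq4\lambda$ for $F_2\propto x^{-\lambda}$ \cite{Schoeffel}. At leading twist, the Shuvaev transform \cite{Shuvaev} relates skewed and ordinary parton distributions, under an assumption that need not hold \cite{KM}.

Here we eliminate the target model altogether. Let $\mathcal M$ be the helicity-conserving amplitude at $t=0$, and let $A={\rm Im}\,\mathcal M/W^2$. At high energy
\begin{equation}
\label{eq:G}
\sigma=\frac{G\,A^2}{16\pi}\,,\qquad G=\frac{1+\rho^2}{B}\,,\qquad
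\varepsilon=\frac{G_s}{G_{dr}}\left(\frac{A_s}{A_{dr}}\right)^2 ,
\end{equation}
where $\rho={\rm Re}\,\mathcal M/{\rm Im}\,\mathcal M$ and $B=(d\sigma/dt)_{t=0}/\sigma$ is the $t$-slope. The factor $G$ is measured and varies slowly \cite{H109}, so the main task is to find $A$.

Our two main results express $A$ through the inclusive cross section $\sigma_T$ for transverse photons. They hold in the dipole picture for every non-negative dipole cross section. For massless quarks,
\begin{equation}
\label{eq:main}
A(Q^2,W)=\int_0^1 du\,w(u)\,\sigma_T\!\left(\frac{Q^2}{4u},W\right),\qquad
w(u)=\frac{2}{\pi}\sqrt{\frac{u}{1-u}}\,,
\end{equation}
where $w$ is a probability density. For arbitrary quark masses, flavour by flavour,
\begin{equation}
\label{eq:bounds}
\sigma_T(Q^2/2,W)\le A(Q^2,W)\le\sigma_T(Q^2/4,W)\,.
\end{equation}
To our knowledge neither statement has been given before. The idea of obtaining model-independent bounds from the positivity of the dipole cross section is taken from Ewerz and Nachtmann \cite{EN}, who applied it to ratios of inclusive structure functions.

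\section{\label{procedure}A procedure based on inclusive data}
In the dipole picture \cite{NZ,KMW}, the imaginary part of the forward amplitude between transverse photons of virtualities $Q_1^2$ and $Q_2^2$, divided by $W^2$, is
\begin{equation}
\label{eq:dipole}
T(Q_1^2,Q_2^2)=\frac{N_c\alpha_{\rm em}}{2\pi^2}\sum_f e_f^2\int\frac{d^2r}{r^2}\int_0^1dz\;\hat\sigma_f(r,z,W)\,H(y_1,y_2)\,,
\end{equation}
\begin{equation}
\label{eq:H}
H(y_1,y_2)=P\,\varphi(y_1)\varphi(y_2)+m_f^2r^2K_0(y_1)K_0(y_2)\,.
\end{equation}
Here $\varphi(y)=yK_1(y)$, $P=z^2+(1-z)^2$ and $y_i^2=r^2[z(1-z)Q_i^2+m_f^2]$. The two observables are
\[
\sigma_T(Q^2,W)=T(Q^2,Q^2)\,,\qquad A(Q^2,W)=T(Q^2,0)\,.
\]
Our hypothesis is Eq.~(\ref{eq:dipole}), with $\hat\sigma_f\ge0$ independent of the virtualities and such that both observables are finite for $Q^2>0$. The dependence of $\hat\sigma_f$ on $r$, $z$, $W$ and flavour is otherwise arbitrary, so saturation and higher twists are included. The choice of $W$ as the energy variable follows Ref.~\cite{EMN}. If Bjorken $x$ is used instead, as in many fits, Eqs.~(\ref{eq:main}) and (\ref{eq:bounds}) hold at fixed $x$ with the same proofs. Skewness corrections to the dipole amplitude itself, discussed recently in Ref.~\cite{KSS}, are outside the hypothesis.

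Set $m_f=0$ and $X=r\sqrt{z(1-z)}$. Then
\begin{equation}
\label{eq:mu}
T(Q_1^2,Q_2^2)=\int d\mu_W(X)\,\varphi(Q_1X)\,\varphi(Q_2X)
\end{equation}
with a positive measure $\mu_W$. Since $\varphi(0)=1$, DVCS probes this measure with $\varphi$ and inclusive scattering probes it with $\varphi^2$. The two kernels are related by
\begin{equation}
\label{eq:kernel}
\varphi(y)=\int_0^1du\,w(u)\,\varphi^2\!\left(\frac{y}{2\sqrt u}\right),\qquad y>0\,.
\end{equation}
To prove this we compare Mellin transforms. For ${\rm Re}\,\gamma>0$, formulas 6.561.16 and 6.576.4 of Ref.~\cite{GR} give
\begin{eqnarray}
\label{eq:M1}
\int_0^\infty dy\,y^{2\gamma-1}\varphi(y)&=&2^{2\gamma-1}\,\Gamma(\gamma)\Gamma(\gamma+1)\,,\\
\label{eq:M2}
\int_0^\infty dy\,y^{2\gamma-1}\varphi^2(y)&=&2^{2\gamma-1}\,\frac{\Gamma(\gamma)\Gamma(\gamma+1)^2\Gamma(\gamma+2)}{\Gamma(2\gamma+2)}\,.
\end{eqnarray}
After the substitution $y\to2\sqrt u\,y$, the transform of the right-hand side of Eq.~(\ref{eq:kernel}) is Eq.~(\ref{eq:M2}) multiplied by
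\begin{equation}
\label{eq:R}
R(\gamma)=\int_0^1du\,w(u)\,(4u)^\gamma
=\frac{2^{2\gamma+1}\,\Gamma(\gamma+3/2)}{\sqrt\pi\,\Gamma(\gamma+2)}
=\frac{\Gamma(2\gamma+2)}{\Gamma(\gamma+1)\Gamma(\gamma+2)}\,.
\end{equation}
We used Euler's beta integral and then the duplication formula. The product equals Eq.~(\ref{eq:M1}). Both sides of Eq.~(\ref{eq:kernel}) are continuous and have the same absolutely convergent Mellin transform, so they coincide.

Now put $y=QX$ in Eq.~(\ref{eq:kernel}) and integrate with $d\mu_W(X)$. The integrand is non-negative, so the two integrations can be exchanged. This proves Eq.~(\ref{eq:main}).

No other non-negative weight has this property. Indeed, $\hat\sigma\propto r^{2\gamma}$ with $0<\gamma<1$ gives $\sigma_T\propto Q^{-2\gamma}$ and $A=R(\gamma)\sigma_T$. This fixes the Mellin transform of the weight on an interval, and hence the weight.

The function $R$ is familiar: $R(1+\lambda)$ is the quark skewness factor of Ref.~\cite{Shuvaev}. There it relates leading-twist parton distributions at a fixed scale. Equation~(\ref{eq:main}) relates observables at fixed $W$, and it requires neither a twist expansion nor a power law.

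Only the form (\ref{eq:mu}) was used, and this form is not special to lowest order. At next-to-leading order, the massless $q\bar q$ and $q\bar qg$ components of a transverse photon depend on $Q$ only through $\varphi(QX)$, with $X^2=\sum_{i<j}z_iz_jr_{ij}^2$ \cite{Beuf,Ducloue}. Therefore Eq.~(\ref{eq:main}) holds point by point for the integrand at that order too, provided that the coupling, the rapidity cutoff and the evolution variable are chosen independently of $Q$. The same form occurs in conformal gauge/gravity models \cite{Costa}, where $X$ is the radial coordinate.

\section{\label{masses}Bounds for massive quarks}
Since $\hat\sigma_f\ge0$, it is enough to prove Eq.~(\ref{eq:bounds}) for the kernel at fixed $r$ and $z$. Put
\[
b=m_fr>0\,,\qquad a=r\sqrt{z(1-z)Q^2+m_f^2}\ge b\,,\qquad y_\kappa^2=\kappa a^2+(1-\kappa)b^2\,.
\]
The kernel of $A(Q^2)$ is $H(a,b)$ and that of $\sigma_T(\kappa Q^2)$ is $H(y_\kappa,y_\kappa)$. We must show that
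\begin{equation}
\label{eq:HH}
H(y_{1/2},y_{1/2})\le H(a,b)\le H(y_{1/4},y_{1/4})\,.
\end{equation}
The case $m_f=0$ then follows by continuity of the kernel.

\subsection{Lower bound}
We use the representations
\begin{equation}
\label{eq:laplace}
\varphi(y)=\int_0^\infty dv\,e^{-v-y^2/(4v)}\,,\qquad
K_0(y)=\int_0^\infty\frac{dv}{2v}\,e^{-v-y^2/(4v)}\,.
\end{equation}
As $y_{1/2}^2=(a^2+b^2)/2$, the Cauchy--Schwarz inequality gives $\varphi(y_{1/2})^2\le\varphi(a)\varphi(b)$, and likewise for $K_0$. This is the first inequality in Eq.~(\ref{eq:HH}).

\subsection{Upper bound}
Here the two terms of $H$ must be treated together, because the $K_0$ term alone violates the bound for small $b$. Define
\[
h(y)=\frac{K_0(y)}{K_1(y)}=-\frac{d\ln\varphi}{dy}\,,\qquad g(y)=\frac{h(y)}{y}=\frac{K_0(y)}{\varphi(y)}\,,
\]
so that
\begin{equation}
\label{eq:Hg}
H(y_1,y_2)=\varphi(y_1)\varphi(y_2)\left[P+b^2g(y_1)g(y_2)\right].
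\end{equation}
We need two properties of these functions. First,
\[
e^y\varphi(y)=\int_0^\infty dv\,e^{-v}\sqrt{v(v+2y)}
\]
is positive and concave. Hence $\ln\varphi$ is concave and $h$ is increasing. Second, $K_0'=-K_1$ and $\varphi'=-yK_0$ give $g'=-(1-h^2)/y$. Since $0<h<1$,
\begin{equation}
\label{eq:gprime}
-1/y<g'(y)<0\,.
\end{equation}

Write $c=y_{1/4}$. From $4c^2=a^2+3b^2\le(a+b)^2$ we have $b\le c\le2c-b\le a$. Consider
\[
I=\ln\frac{\varphi(c)^2}{\varphi(a)\varphi(b)}=\int_c^ah\,dy-\int_b^ch\,dy\,.
\]
Because $h$ increases, its integral over $[c,2c-b]$ is at least its integral over $[b,c]$. Using also that $g$ decreases, we find
\begin{equation}
\label{eq:I}
I\ge\int_{2c-b}^a y\,g(y)\,dy\ge g(a)\,\frac{a^2-(2c-b)^2}{2}=2b(c-b)\,g(a)\ge0\,.
\end{equation}
By Eq.~(\ref{eq:gprime}), $g(a)\le g(c)$ and $g(b)-g(c)\le(c-b)/b$. Therefore
\[
b^2\left[g(a)g(b)-g(c)^2\right]\le b^2g(a)\left[g(b)-g(c)\right]\le b(c-b)\,g(a)\le I/2\,.
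\]
Finally $P\ge1/2$, so
\[
P+b^2g(a)g(b)\le\left[P+b^2g(c)^2\right](1+I)\le\left[P+b^2g(c)^2\right]e^I\,.
\]
Multiplying by $\varphi(a)\varphi(b)$ and using Eq.~(\ref{eq:Hg}) gives $H(a,b)\le H(c,c)$. This completes the proof of Eq.~(\ref{eq:bounds}).

\subsection{Optimality of the constants}
Fix $b$ and let $H_1<0$ be the derivative of $H(y,b)$ with respect to $y^2$ at $y=b$. For $a\to b$,
\[
H(y_\kappa,y_\kappa)-H(a,b)=(2\kappa-1)\,H_1\,(a^2-b^2)+O\left((a^2-b^2)^2\right),
\]
so the lower bound fails for every $\kappa<1/2$. For $a\to\infty$, up to powers of $a$, $H(a,b)$ falls as $e^{-a}$ and $H(y_\kappa,y_\kappa)$ falls as $e^{-2\sqrt\kappa\,a}$. So the upper bound fails for every $\kappa>1/4$. In both cases a dipole cross section concentrated near the corresponding $(r,z)$ gives a counterexample. Thus neither constant can be improved in a bound valid for all $Q^2$ and all $\hat\sigma_f\ge0$.

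\section{\label{factors}Normalization factors for $W$ and $Q^2$}
\subsection{Massless quarks}
For any two kinematic points, define the inclusive ratio
\[
\eta(\kappa)=\frac{\sigma_T(\kappa Q_s^2,W_s)}{\sigma_T(\kappa Q_{dr}^2,W_{dr})}\,,\qquad\kappa\ge\frac14\,.
\]
Equations (\ref{eq:G}) and (\ref{eq:main}) give the normalization factor in both variables at once:
\begin{equation}
\label{eq:factor}
\varepsilon=\frac{G_s}{G_{dr}}\left[\int_0^1du\,p(u)\,\eta\!\left(\frac1{4u}\right)\right]^2,\qquad
p(u)=\frac{w(u)}{A_{dr}}\,\sigma_T\!\left(\frac{Q_{dr}^2}{4u},W_{dr}\right).
\end{equation}
The weights $w$ and $p$ are probability densities, so the procedure does not amplify errors. A uniform relative error on $\sigma_T$ causes at most the same relative error on $A$.

Since $\varphi$ and $K_0$ decrease, $\sigma_T$ decreases with the virtuality, and $p/w$ increases with $u$. Chebyshev's integral inequality then gives
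\begin{equation}
\label{eq:cheb}
\int_0^1du\,p(u)F(u)\le\int_0^1du\,w(u)F(u)\qquad\mbox{for every non-increasing }F\,.
\end{equation}

A first consequence is that large virtualities hardly matter. Take $F$ to be the indicator of $u<u_0=Q^2/(4M^2)$, with $u_0<1$. The fraction of $A$ that comes from virtualities above $M^2$ is then at most
\begin{equation}
\label{eq:tail}
\int_0^{u_0}du\,w(u)\le\frac{4}{3\pi}\,\frac{u_0^{3/2}}{\sqrt{1-u_0}}\,.
\end{equation}
At $W=82$~GeV, the value $M^2=64$~GeV$^2$ corresponds to $x\simeq0.01$. The fraction is then below $0.3\%$, $1.4\%$ and $5\%$ for $Q^2=8$, $25$ and $55$~GeV$^2$.

A second consequence removes the need to do the integral. Suppose that $D=-\ln\eta$ is non-decreasing and concave in $\ln\kappa$. Then
\begin{equation}
\label{eq:twopoint}
\eta(1/e)\le\frac{A_s}{A_{dr}}\le\eta(1/4)\,.
\end{equation}
The upper bound holds because $\eta(\kappa)\le\eta(1/4)$ on the whole range. For the lower bound, Eq.~(\ref{eq:R}) gives, with $\psi=\Gamma'/\Gamma$,
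\[
\int_0^1du\,w(u)\ln(4u)=R'(0)=\psi(2)-\psi(1)=1\,.
\]
We apply in turn Jensen's inequality for the logarithm, Eq.~(\ref{eq:cheb}), and Jensen's inequality for $D$:
\[
-\ln\frac{A_s}{A_{dr}}\le\int_0^1du\,p(u)\,D\!\left(\frac1{4u}\right)\le\int_0^1du\,w(u)\,D\!\left(\frac1{4u}\right)\le D(1/e)\,.
\]
This proves Eq.~(\ref{eq:twopoint}). If instead $+\ln\eta$ is non-decreasing and concave, exchanging the two kinematic points gives the same statement with both inequalities reversed.

\subsection{Massive quarks}
Split $\sigma_T=\sigma_T^l+\sigma_T^h$ and $A=A^l+A^h$, where the set $l$ contains only massless flavours and $h$ contains all the others. By Eqs.~(\ref{eq:main}) and (\ref{eq:bounds}), $A_-\le A\le A_+$, with
\begin{equation}
\label{eq:Apm}
A_\pm=\int_0^1du\,w(u)\,\sigma_T^l\!\left(\frac{Q^2}{4u}\right)+\sigma_T^h(\kappa_\pm Q^2)\,,\qquad\kappa_+=\frac14\,,\quad\kappa_-=\frac12\,.
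\end{equation}
This encloses $A_s/A_{dr}$ for any pair of points. For nearby points there are better bounds, whose width vanishes with the step.

For a step in energy, let $W_s<W_{dr}$ and assume that $\hat\sigma_f$ does not decrease with $W$. Write $\Delta F=F(W_{dr})-F(W_s)$. Then $\Delta\hat\sigma_f$ is itself a non-negative dipole cross section, so $\Delta A_-\le\Delta A\le\Delta A_+$ and
\begin{equation}
\label{eq:stepW}
\frac{\Delta A_-}{A_+(W_{dr})}\le1-\frac{A_s}{A_{dr}}\le\frac{\Delta A_+}{A_-(W_{dr})}\,.
\end{equation}

For a step in virtuality, let $Q_s^2<Q_{dr}^2$ and let $h$ contain only massive flavours. The part $A^l$ is known exactly. By Eq.~(\ref{eq:laplace}), $A^h$ is a positive superposition of decreasing exponentials in $Q^2$, so $\ln A^h$ is decreasing and convex in $Q^2$. Compare its chords on $[0,Q_s^2]$ and $[Q_s^2,Q_{dr}^2]$, and use $A^h(0)=\sigma_T^h(0)$ together with Eq.~(\ref{eq:bounds}). The result is
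\begin{equation}
\label{eq:stepQ}
1\le\frac{A^h(Q_s^2)}{A^h(Q_{dr}^2)}\le\left[\frac{\sigma_T^h(0)}{\sigma_T^h(Q_s^2/2)}\right]^{(Q_{dr}^2-Q_s^2)/Q_s^2}.
\end{equation}

\section{\label{hera}Rescaling from the ZEUS to the H1 kinematics}
We illustrate the method by substituting a published parametrization; no new fit is made. For $x\le0.01$ and $Q^2\ge3.5$~GeV$^2$, H1 found \cite{H1rise}
\begin{equation}
\label{eq:F2}
F_2\simeq0.18\,x^{-\lambda(Q^2)}\,,\qquad\lambda(Q^2)=0.0481\,\ln(Q^2/\Lambda^2)\,,\qquad\Lambda=0.292~{\rm GeV}\,.
\end{equation}
We use this form at all virtualities above $Q^2/4$, with $x=Q^2/W^2$. We take $\sigma_L/\sigma_T$ constant, consistently with the measured value $0.26\pm0.05$ \cite{H1FL}, so that $\sigma_T=4\pi^2\alpha_{\rm em}F_2/(1.26\,Q^2)$. Quark masses are neglected unless stated otherwise.

With this input, $\ln\sigma_T$ is quadratic in $\ln Q^2$ with a constant leading coefficient. Hence $\ln\eta$ is linear in $\ln\kappa$, and Eq.~(\ref{eq:twopoint}) or its reverse applies to every pair of points. For the step from $W=89$ to $82$~GeV it gives
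\begin{equation}
\label{eq:numW}
\left(\frac{A_s}{A_{dr}}\right)^2=0.949\pm0.003\,,\quad0.932\pm0.003\,,\quad0.920\pm0.003
\end{equation}
at $Q^2=8$, $25$ and $55$~GeV$^2$. The quoted ranges are the half-widths of the interval (\ref{eq:twopoint}). The experimental errors on $\lambda$ at the relevant virtualities, at most $0.015$ \cite{H1rise}, add about $0.005$. H1 measured $B=5.41$~GeV$^{-2}$ and a shrinkage $\alpha'<0.20$~GeV$^{-2}$ at $95\%$ confidence level \cite{H109}. So $B$ changes over this step by at most $4\alpha'\ln(89/82)$, which is $1.2\%$.

For the step from $Q^2=9.6$ to $8$~GeV$^2$ at $W=82$~GeV we find
\begin{equation}
\label{eq:numQ}
1.324\le\left(A_s/A_{dr}\right)^2\le1.343\,.
\end{equation}
This corresponds to a local exponent between $1.54$ and $1.61$ before the factor $G_s/G_{dr}$ is applied. The value fitted to DVCS data is $n=1.54\pm0.09\pm0.04$ \cite{H105}.

The absolute size gives a rough further check. At $Q^2=8.75$~GeV$^2$ and $W=82$~GeV, we approximate $\sigma_T$ by its local power law at $Q^2/e$, where $\sigma_T\simeq18.9~\mu$b and $\gamma\simeq0.81$. Then $A\simeq R(\gamma)e^{-\gamma}\sigma_T(Q^2/e)\simeq20~\mu$b. With the above $B$ and $\rho\simeq\tan(\pi\delta/8)\simeq0.26$, Eq.~(\ref{eq:G}) gives $\sigma\simeq4.2$~nb. H1 measured $3.9\pm0.4$~nb \cite{H109}.

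The factor (\ref{eq:old}) is about $0.68$ for the step in Eq.~(\ref{eq:numW}), and quark masses cannot account for the difference. To see this, put all flavours in $h$. Equation~(\ref{eq:stepW}) becomes
\[
1-\frac{A_s}{A_{dr}}\le\frac{\Delta\sigma_T(Q^2/4)}{\sigma_T(Q^2/4,W_{dr})}\times\frac{\sigma_T(Q^2/4,W_{dr})}{\sigma_T(Q^2/2,W_{dr})}\,.
\]
For $8\le Q^2\le55$~GeV$^2$, Eq.~(\ref{eq:F2}) makes the first factor smaller than $0.04$ and the second smaller than $2$. Thus $(A_s/A_{dr})^2>0.84$ for any masses. The extra power $4$ in Eq.~(\ref{eq:old}) rescales $|\mathcal M|^2$ and cancels against the flux in $\sigma$. The factor $(82/89)^4\simeq0.72$ of Ref.~\cite{Ciappetta} should therefore be read as a relative normalization of the two data sets, to be judged against their errors.

\section{\label{delta}The $\delta$ parameter as a function of $Q^2$}
For two energies $W_s<W_{dr}$ at the same $Q^2$, define effective exponents by
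\[
\frac{\sigma_T(Q^2,W_s)}{\sigma_T(Q^2,W_{dr})}=\left(\frac{W_s}{W_{dr}}\right)^{2\lambda(Q^2)},\qquad
\left(\frac{A_s}{A_{dr}}\right)^2=\left(\frac{W_s}{W_{dr}}\right)^{\delta_A(Q^2)}.
\]
When $G$ does not depend on $W$, $\delta_A$ is the usual $\delta$. In this case $D(\kappa)=2\lambda(\kappa Q^2)\ln(W_{dr}/W_s)$. Suppose that the quarks are massless and that $\lambda$ is non-decreasing and concave in the logarithm of the virtuality above $Q^2/4$. Then Eq.~(\ref{eq:twopoint}) reads
\begin{equation}
\label{eq:delta}
4\lambda(Q^2/4)\le\delta_A(Q^2)\le4\lambda(Q^2/e)\,.
\end{equation}

The growth with $Q^2$ suggested in Ref.~\cite{Ciappetta} now follows from that of $\lambda$. If $Q_2^2\ge(4/e)\,Q_1^2$, then
\[
\delta_A(Q_2^2)\ge4\lambda(Q_2^2/4)\ge4\lambda(Q_1^2/e)\ge\delta_A(Q_1^2)\,.
\]
Moreover, $\delta_A$ tends to a constant at large $Q^2$ only if $\lambda$ does. Inserting Eq.~(\ref{eq:F2}) gives
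\begin{equation}
\label{eq:deltanum}
0.192\,\ln\frac{Q^2}{4\Lambda^2}\le\delta_A(Q^2)\le0.192\,\ln\frac{Q^2}{e\Lambda^2}\,.
\end{equation}
This interval has width $0.074$ and lies $0.19$ to $0.27$ below the estimate $4\lambda(Q^2)$.

Table~\ref{tab} compares it with the eleven measurements collected in Ref.~\cite{Ciappetta}. Each lies within $0.7$ standard deviations of the interval. We quote no global $\chi^2$, because several entries share events. The DVCS errors are still large enough to allow a constant $\delta$, as both collaborations state \cite{H109,ZEUS09}. The rise in Eq.~(\ref{eq:deltanum}) is thus a prediction from inclusive data, which more precise DVCS measurements can test.

\section{Conclusion}
Within the dipole picture, inclusive data determine the imaginary part of the forward DVCS amplitude exactly for massless quarks, Eq.~(\ref{eq:main}). They bound it with optimal constants for any masses, Eq.~(\ref{eq:bounds}). The factor (\ref{eq:factor}) then rescales data in both $W$ and $Q^2$ without a fitted DVCS exponent or a model of the target, and Eq.~(\ref{eq:delta}) replaces the empirical curves for $\delta(Q^2)$.

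These statements are consequences of Eq.~(\ref{eq:dipole}), and we do not claim them for full QCD. The slope $B$ and the phase $\rho$ must be supplied separately. The values (\ref{eq:numW}), (\ref{eq:numQ}) and (\ref{eq:deltanum}) also neglect the charm mass; a precision analysis should insert the measured charm cross section in Eqs.~(\ref{eq:Apm})--(\ref{eq:stepQ}). Conversely, a measured violation of Eq.~(\ref{eq:bounds}) would exclude all models of the form (\ref{eq:dipole}) at once.

\begin{table}[htbp]
\caption{\label{tab}Measured $\delta$-values and the interval (\ref{eq:deltanum}). Statistical and systematic errors are added in quadrature where both are published. The fit (\ref{eq:F2}) agrees with the tabulated H1 values of $\lambda$ down to $2$~GeV$^2$, so the first four rows rely on its extrapolation. In the other rows the errors on $\lambda$ shift the interval by $0.03$ to $0.06$.}
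\centering
\begin{tabular}{ccccc}
\hline
$Q^2$ [GeV$^2$] & $\delta$ & Reference & Eq.~(\ref{eq:deltanum}) & $4\lambda(Q^2)$\\
\hline
2.4  & $0.44\pm0.19$ & ZEUS \cite{ZEUS09} & 0.38--0.45 & 0.64\\
3.2  & $0.52\pm0.09$ & ZEUS \cite{ZEUS09} & 0.43--0.51 & 0.70\\
4    & $0.69\pm0.36$ & H1 \cite{H105}     & 0.47--0.55 & 0.74\\
6.2  & $0.75\pm0.17$ & ZEUS \cite{ZEUS09} & 0.56--0.63 & 0.82\\
8    & $0.81\pm0.40$ & H1 \cite{H105}     & 0.61--0.68 & 0.87\\
8    & $0.61\pm0.18$ & H1 \cite{H109}     & 0.61--0.68 & 0.87\\
9.6  & $0.75\pm0.17$ & ZEUS \cite{ZEUS03} & 0.64--0.72 & 0.91\\
9.9  & $0.84\pm0.18$ & ZEUS \cite{ZEUS09} & 0.65--0.72 & 0.91\\
15.5 & $0.61\pm0.18$ & H1 \cite{H109}     & 0.73--0.81 & 1.00\\
18   & $0.76\pm0.22$ & ZEUS \cite{ZEUS09} & 0.76--0.84 & 1.03\\
25   & $0.90\pm0.45$ & H1 \cite{H109}     & 0.83--0.90 & 1.09\\
\hline
\end{tabular}
\end{table}

\end{document}
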